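\documentclass[leqno,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}

\title{\bf A short proof of Lipschitz stability for piecewise linear Schr\"odinger potentials from local Cauchy data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alessandrini, de Hoop, Gaburro and Sincich proved that a piecewise linear potential $q$ in the equation $\Delta u+qu=0$, in dimension $n\ge3$, depends in a Lipschitz way on its local Cauchy data. We give a short proof of their theorem. It uses no Green's function, no quantitative unique continuation theorem and no Runge approximation. As in the original statement, there is no sign or spectral condition, and the constant depends only on the a-priori data.
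\end{abstract}

\section{Introduction}

Our aim is to simplify the proof of the estimate
\[
\|q^{(1)}-q^{(2)}\|_{L^\infty(\Omega)}\le C\,d(\cC_1,\cC_2)
\]
of Alessandrini, de Hoop, Gaburro and Sincich \cite[Theorem 2.2]{AdHGS}. Here the potentials $q^{(j)}$ are piecewise linear on a known partition of $\Omega$, the space $\cC_j$ consists of the Cauchy data on an open set $\Sigma\subset\partial\Omega$ for
\begin{equation}\label{eq}
\Delta u+qu=0\quad\text{in }\Omega
\end{equation}
with $q=q^{(j)}$, and $d$ is the aperture between subspaces. Zero may be a Dirichlet eigenvalue, and one constant $C$ serves for all domains and partitions with the same a-priori data.

For general potentials the problem is exponentially unstable \cite{Ma}. Alessandrini and Vessella \cite{AV} obtained Lipschitz stability for piecewise constant conductivities, and Beretta, de Hoop and Qiu \cite{BdHQ} for piecewise constant potentials. The proof in \cite{AdHGS} constructs a Green's function for a Dirichlet--Robin problem, finds its asymptotics up to second derivatives, and combines them with iterated three spheres inequalities. R\"uland and Sincich \cite{RS} gave a second proof, written for Dirichlet-to-Neumann maps under spectral conditions. It rests on quantitative Runge approximation and quotes the boundary stability estimate of \cite{AdHGS}.

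Softer arguments yield Lipschitz stability \cite{Bo,Ha} or H\"older stability \cite{Ca} for finite dimensional families. They start from uniqueness theorems or from localized potentials, and their constants depend on the particular domain and family. Uniqueness for piecewise analytic coefficients at non-resonant frequencies is proved in \cite{HPS}. For smooth boundaries, the density of products of solutions with local data is now known for all bounded potentials \cite{CFKU}; see also \cite{FK}. We use none of these results.

We keep the general scheme of \cite{AV,AdHGS}: enlarge the domain, propagate the smallness of a bilinear expression in each of its two variables, and advance one subdomain at a time. The analysis that supports this scheme is replaced by three elementary arguments.

\begin{enumerate}[I)]
\item \underline{Propagation of smallness.} Once $q^{(1)}-q^{(2)}$ is normalized, no rate of propagation is needed. Any modulus of continuity will do, and we get one from qualitative unique continuation. It is uniform in the geometry because uniformly Lipschitz domains form a compact class, a fact due to Chenais \cite{Ch} which we reprove in the form needed.

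\item \underline{Well-posedness.} We set the potential equal to $i$ in the added part of the domain. This is a variant of the absorbing boundary condition that \cite{AdHGS} takes from \cite{BH}. The only estimate we need for the inverse operator is its bound from $H^{-1}$ to $H^1_0$. Its kernel never appears.

\item \underline{Stability at the interfaces.} Instead of prescribing a point source and analysing the solution, we prescribe an explicit function and read off its source. One scaling computation then controls the value and the whole gradient of $q^{(1)}-q^{(2)}$, at the boundary and at the inner interfaces alike. Concentrating test functions with energy estimates for the error go back to Kohn and Vogelius \cite{KV} and Brown \cite{Br}, and higher order harmonic poles to Alessandrini \cite{Al}.
\end{enumerate}

Besides Sobolev's inequality, the Fredholm alternative and the standard compactness theorems, we quote only the classical unique continuation property \cite[Section 17.2]{Ho}:
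\begin{enumerate}
\item[(UC)] \emph{Let $W\subset\R^n$ be open and connected and let $V\in L^\infty(W;\mathbb C)$. If $v\in H^1(W)$ solves $\Delta v+Vv=0$ and vanishes on a non-empty open subset of $W$, then $v=0$.}
\end{enumerate}

Section \ref{main} contains the definitions and the theorem. In section \ref{proof} we state three propositions and deduce the theorem from them. They are proved in section \ref{technical}.

\section{Main result}\label{main}

\subsection{Definitions and preliminaries}

Throughout, $n\ge3$, and a domain is a bounded connected open subset of $\R^n$. We write $x=(x',x_n)$ and
\[
Q_r=\{|x'|<r,\ |x_n|<r\},\qquad Q_r^\pm=Q_r\cap\{\pm x_n>0\}.
\]
Function spaces are complex and duality pairings are bilinear. We use the norm $\|u\|_{H^1}^2=\int|\nabla u|^2+|u|^2$, and $H^{-1}$ is the dual of $H^1_0$.

\begin{definition}
A domain $D$ is of Lipschitz class with constants $r_0,L$ if each $P\in\partial D$ is the origin of Cartesian coordinates in which
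\[
D\cap Q_{r_0}=\{x\in Q_{r_0}: x_n>\varphi(x')\},
\]
where $\varphi(0)=0$ and $\varphi$ has Lipschitz constant at most $L$.\footnote{Definition 2.1 of \cite{AdHGS} speaks of a finite union of such graphs. We read it in the customary way \cite{AV,BdHQ,RS}, with a chart centred at every boundary point. Without control on the overlap of the charts, $r_0$ and $L$ would not exclude arbitrarily thin necks.}
\end{definition}

\begin{definition}
Two disjoint open sets $D',D$ share a flat portion of size $r_0$ if, in suitable Cartesian coordinates, $Q^-_{r_0/3}\subset D'$ and $Q^+_{r_0/3}\subset D$. The flat portion is the disc $Q_{r_0/3}\cap\{x_n=0\}$.
\end{definition}

Let $\Omega$ be a domain with Lipschitz boundary and let $\Sigma\subset\partial\Omega$ be open. We give $H^{1/2}(\partial\Omega)$ the trace norm, that is, the least $H^1(\Omega)$ norm of an extension.\footnote{Any of the other usual norms changes $d$ below by a factor controlled by the Lipschitz character of $\partial\Omega$.} The closure of the functions supported in $\Sigma$ is denoted by $H^{1/2}_{00}(\Sigma)$. Its dual is the space called $H^{-1/2}(\partial\Omega)|_\Sigma$ in \cite{AdHGS}. We let $\mathcal H$ be the Hilbert direct sum of $H^{1/2}_{00}(\Sigma)$ and its dual.

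\begin{definition}
Let $u\in H^1(\Omega)$ be a weak solution of \eqref{eq} with trace $f\in H^{1/2}_{00}(\Sigma)$. Its local Cauchy datum is the pair $(f,g)\in\mathcal H$, where
\[
\langle g,\psi|_{\partial\Omega}\rangle=\int_\Omega\nabla u\cdot\nabla\psi-qu\psi
\]
for all $\psi\in H^1(\Omega)$ with trace in $H^{1/2}_{00}(\Sigma)$. For $q=q^{(j)}$, $j=1,2$, these pairs form a subspace $\cC_j\subset\mathcal H$, and we set
\[
d(\cC_1,\cC_2)=\sup_{0\ne c_2\in\cC_2}\ \inf_{c\in\cC_1}\frac{\|c_2-c\|_{\mathcal H}}{\|c_2\|_{\mathcal H}}.
\]
\end{definition}

The symmetric aperture is the larger of $d(\cC_1,\cC_2)$ and $d(\cC_2,\cC_1)$, so every bound in terms of $d$ holds for it as well.

The data enter only through Alessandrini's inequality, which we recall with its proof from \cite{AdHGS}. Suppose $|q^{(j)}|\le E_0$, and let $u_j$ be a solution for $q^{(j)}$ with datum $c_j=(f_j,g_j)\in\cC_j$. By definition, $\|c_j\|_{\mathcal H}\le(2+E_0)\|u_j\|_{H^1(\Omega)}$ and
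\[
[c_1,c_2]:=\langle g_2,f_1\rangle-\langle g_1,f_2\rangle=\int_\Omega(q^{(1)}-q^{(2)})u_1u_2 .
\]
The same identity with equal potentials gives $[c_1,c]=0$ for $c\in\cC_1$. Hence $|[c_1,c_2]|=|[c_1,c_2-c]|\le\|c_1\|_{\mathcal H}\|c_2-c\|_{\mathcal H}$. Taking the infimum over $c$, we get
\begin{equation}\label{aless}
\Big|\int_\Omega(q^{(1)}-q^{(2)})u_1u_2\Big|\le(2+E_0)^2\,d(\cC_1,\cC_2)\,\|u_1\|_{H^1(\Omega)}\|u_2\|_{H^1(\Omega)} .
\end{equation}

\subsection{Conditional Lipschitz stability}

\subsubsection{Assumptions about the domain}\label{domain}

\begin{enumerate}
\item $\Omega$ is a domain with Lipschitz boundary, $|\Omega|\le Br_0^n$, and $\Sigma\subset\partial\Omega$ is open.
\item $\overline\Omega=\bigcup_{k=1}^N\overline{D_k}$, where the $D_k\subset\Omega$ are pairwise disjoint domains of Lipschitz class with constants $r_0,L$.
\item $\R^n\setminus\overline\Omega$ and $D_1$ share a flat portion of size $r_0$ contained in $\Sigma$. Every $D_k$ is joined to $D_1$ by a chain of subdomains of the partition, in which consecutive members share a flat portion of size $r_0$ contained in $\Omega$.
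\end{enumerate}

\subsubsection{A-priori information on the potentials}

The potentials $q^{(1)},q^{(2)}$ are real valued and satisfy
\begin{equation}\label{potentials}
\|q^{(j)}\|_{L^\infty(\Omega)}\le E_0,\qquad q^{(1)}-q^{(2)}\ \text{is affine on each }D_k .
\end{equation}

\begin{definition}
The a-priori data are $n,B,N,r_0,L,E_0$. A constant is a positive number depending only on them. A modulus is a nondecreasing function $\omega:[0,\infty)\to[0,\infty)$, depending only on them, such that $\omega(s)\to0$ as $s\to0$.
\end{definition}

\begin{remark}\label{diameter}
The diameter of $\Omega$ is bounded by a constant. Indeed, the Lipschitz condition gives $|D_k\cap B_{r_0}(x)|\ge c(n,L)r_0^n$ for every $x\in D_k$. This bounds the number of disjoint balls of radius $r_0$ centred in $D_k$, and hence the diameter of the connected set $D_k$.
\end{remark}

\begin{theorem}\label{thm}
Let $\Omega,\Sigma,D_1,\dots,D_N$ be as in section \ref{domain} and let $q^{(1)},q^{(2)}$ be real potentials satisfying \eqref{potentials}. Then
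\[
\|q^{(1)}-q^{(2)}\|_{L^\infty(\Omega)}\le C\,d(\cC_1,\cC_2),
\]
where $C$ depends only on the a-priori data.
\end{theorem}

\begin{remark}
This contains \cite[Theorem 2.2]{AdHGS}, where in addition the $D_k$ are polyhedra and each potential is piecewise linear. Unlike the proofs in \cite{AdHGS,RS}, ours does not compute $C$. Its only non-constructive ingredient is the modulus in Proposition \ref{uc}; for explicit estimates of that kind see \cite{ARRV}.
\end{remark}

\section{Proof of the main result}\label{proof}

\subsection{Auxiliary propositions}

\subsubsection{Unique continuation in the augmented domain}

Number the subdomains in order of the length of their shortest chain to $D_1$. By assumption 3 there are cylinders $Z_1,\dots,Z_N$ congruent to $Q_{r_0/3}$, with halves $Z_k^\pm$, such that $D_0:=Z_1^-$ lies outside $\Omega$ and
\begin{equation}\label{chain}
Z_k^+\subset D_k,\qquad Z_k^-\subset D_l\ \text{ for some }l\in\{0,\dots,k-1\}.
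\end{equation}
Put
\[
\Omega_0=\Omega\cup Z_1,\qquad \cW_k=D_0\cup\bigcup_{l=1}^k(Z_l\cup D_l),\quad k=0,\dots,N.
\]
Then $\Omega_0\cap\partial\Omega\subset\Sigma$, and $\cW_k$ is an open subset of $\Omega_0$. Up to null sets, $\cW_k=D_0\cup\dots\cup D_k$ and $\cW_N=\Omega_0$.

\begin{proposition}\label{uc}
There is a modulus $\omega$ such that
\[
\|v\|_{L^2(\cW_k)}\le\omega\big(\|v\|_{L^2(D_0)}+\|\Delta v+Vv\|_{H^{-1}(\cW_k)}\big)
\]
whenever $0\le k\le N$, $\|V\|_{L^\infty(\Omega_0)}\le1+E_0$, and $v\in H^1_0(\Omega_0)$ has $\|v\|_{H^1}\le1$.
\end{proposition}

Extend both potentials to $\Omega_0$ by the value $i$ on $D_0$, and let $\cL_j=\Delta+q^{(j)}$.

\begin{proposition}\label{wellposed}
The operator $\cL_j:H^1_0(\Omega_0)\to H^{-1}(\Omega_0)$ has an inverse $G_j$, whose norm is at most a constant $M\ge1$.
\end{proposition}

Since $\cL_j$ is symmetric for the bilinear pairing, so is $G_j$.

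\subsubsection{Estimate at the interfaces}

We may assume that $E=\|q^{(1)}-q^{(2)}\|_{L^\infty(\Omega)}$ is positive. Set
\[
h=\frac{q^{(1)}-q^{(2)}}{E},\qquad \varepsilon=\frac{d(\cC_1,\cC_2)}{E},\qquad \delta_k=\|h\|_{L^\infty(\cW_k)} .
\]
Thus $\delta_0=0$ and $\delta_N=1$, and the theorem asks for a lower bound on $\varepsilon$. Define
\[
S(f,g)=\int_{\Omega_0}h\,(G_1f)(G_2g),\qquad f,g\in L^2(\Omega_0).
\]
For open sets $A,A'\subset\Omega_0$, let $\sigma(A,A')$ be the norm of this bilinear form on $L^2(A)\times L^2(A')$, functions being extended by zero.

\begin{proposition}\label{interface}
There is a constant $C$ such that, for $0\le k<N$,
\[
\|h\|_{L^\infty(D_{k+1})}\le C\big(\sigma(\cW_k,\cW_k)+\delta_k\big)^{1/6}.
\]
\end{proposition}

\subsection{Lipschitz stability for piecewise linear potentials}

\begin{proof}[Proof of Theorem \ref{thm}]
If $f\in L^2(D_0)$, then $G_jf$ solves \eqref{eq} in $\Omega$ with $q=q^{(j)}$. Its trace lies in $H^{1/2}_{00}(\Sigma)$, because $G_jf$ is an $H^1$ limit of functions in $C_c^\infty(\Omega_0)$ and $\Omega_0\cap\partial\Omega\subset\Sigma$. So \eqref{aless} and Proposition \ref{wellposed} give
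\begin{equation}\label{start}
\sigma(D_0,D_0)\le C\varepsilon .
\end{equation}

Next let $\|f\|_{L^2(A)}\le1$ and put $v=G_2(hG_1f)$. By the symmetry of $G_2$ we have $S(f,g)=\int vg$ for every $g$. Therefore
\[
\|v\|_{H^1}\le M^2,\qquad \|v\|_{L^2(D_0)}\le\sigma(A,D_0),\qquad \|\cL_2v\|_{L^2(\cW_k)}\le M\delta_k .
\]
Proposition \ref{uc}, applied to $v/M^2$, gives the first of the inequalities
\begin{align*}
\sigma(A,\cW_k)&\le M^2\omega\big(\sigma(A,D_0)+\delta_k\big),\\
\sigma(\cW_k,A)&\le M^2\omega\big(\sigma(D_0,A)+\delta_k\big).
\end{align*}
The second follows by exchanging the roles of $G_1$ and $G_2$. Take $A=D_0$ in the first and $A=\cW_k$ in the second. With \eqref{start}, this yields
\[
\sigma(\cW_k,\cW_k)\le M^2\omega\big(M^2\omega(C\varepsilon+\delta_k)+\delta_k\big).
\]

Sums and compositions of moduli are moduli. By Proposition \ref{interface} there is therefore a modulus $\omega_1$ such that
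\[
\delta_{k+1}=\max\{\delta_k,\|h\|_{L^\infty(D_{k+1})}\}\le\omega_1(\varepsilon+\delta_k),\qquad 0\le k<N.
\]
Starting from $\delta_0=0$, after $N$ steps we obtain $1=\delta_N\le\omega_2(\varepsilon)$ for a modulus $\omega_2$. Choose a constant $c$ with $\omega_2(c)<1$. Then $\varepsilon>c$, that is, $E<c^{-1}d(\cC_1,\cC_2)$.
\end{proof}

\section{Proof of technical propositions}\label{technical}

\subsection{Propagation of smallness}

For open sets, write $U_m\to U$ if every compact subset of $U$ lies in $U_m$ for large $m$ and $|U_m\setminus U|\to0$. This convergence is preserved by finite unions. The following form of Chenais' theorem serves only to make $\omega$ independent of the geometry.

\begin{lemma}\label{compact}
Let $U_m$ be domains of Lipschitz class with constants $r_0,L$, contained in a fixed ball. Then $U_m\to U$ along a subsequence, for some domain $U$.
\end{lemma}

\begin{proof}
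Let $s_m$ be the signed distance to $\partial U_m$, positive in $U_m$. By the Arzel\`a--Ascoli theorem we may assume that $s_m\to s$ locally uniformly. Put $U=\{s>0\}$. For large $m$, a given compact subset of $U$ lies in $U_m$, and a given compact subset of $\{s<0\}$ misses $U_m$.

Suppose $s(P)=0$, and choose $P_m\in\partial U_m$ tending to $P$. Along a further subsequence the coordinate frames at $P_m$ converge, and the graph functions converge uniformly to a Lipschitz function $\varphi$. In the limit frame, a point of $Q_{r_0}$ above the graph of $\varphi$ has a neighbourhood which eventually lies in $U_m$, so $s>0$ there. Likewise $s<0$ below the graph. Hence $\{s=0\}=\partial U$, and $U$ is locally the region above a Lipschitz graph. In particular $|\partial U|=0$, and so $U_m\to U$.

Finally, suppose $U$ is the disjoint union of two non-empty open sets. Their closures are disjoint, since each point of $\partial U$ has a neighbourhood meeting $U$ in a connected set. Take disjoint open neighbourhoods of the two closures. For large $m$ the connected set $U_m$ lies in their union and meets both, which is impossible.
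\end{proof}

\begin{proof}[Proof of Proposition \ref{uc}]
Let $\omega(s)\le1$ be the supremum of $\|v\|_{L^2(\cW_k)}$ over all geometries with the given a-priori data and all $k,V,v$ as in the statement for which
\[
\|v\|_{L^2(D_0)}+\|\Delta v+Vv\|_{H^{-1}(\cW_k)}\le s .
\]
We must show that $\omega(s)\to0$ as $s\to0$. Otherwise there are a fixed $k$ and a sequence of such configurations, indexed by $m$, for which this sum tends to zero while $\|v_m\|_{L^2(\cW_{k,m})}$ stays bounded away from zero.

After rigid motions, $Z_1$ and $D_0$ do not depend on $m$, and by Remark \ref{diameter} all the sets lie in a fixed ball. Extend $v_m$ and $V_m$ by zero. Along a subsequence, $v_m\to v$ weakly in $H^1(\R^n)$ and strongly in $L^2(\R^n)$, and $V_m\to V$ weakly-$*$ in $L^\infty(\R^n)$. We may also assume that the frames of the cylinders converge, so that $Z_{l,m}\to Z_{l,\infty}$, and by Lemma \ref{compact} that each $D_{l,m}$ converges to a domain $D_{l,\infty}$, with $D_{0,\infty}=D_0$. Then
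\[
\cW_{k,m}\to W:=D_0\cup\bigcup_{l=1}^k(Z_{l,\infty}\cup D_{l,\infty}).
\]
The inclusions \eqref{chain} persist in the limit up to null sets. So each $Z_{l,\infty}$ meets both $D_{l,\infty}$ and a limit domain of smaller index, and $W$ is connected.

A test function in $C_c^\infty(W)$ is supported in $\cW_{k,m}$ for large $m$. Passing to the limit gives $\Delta v+Vv=0$ in $W$. Since $v=0$ in $D_0$, (UC) shows that $v=0$ in $W$. Hence
\[
\|v_m\|_{L^2(\cW_{k,m})}\le\|v_m-v\|_{L^2(\R^n)}+\|v\|_{L^2(\cW_{k,m}\setminus W)}\to0,
\]
a contradiction.
\end{proof}

\subsection{Well-posedness}

\begin{proof}[Proof of Proposition \ref{wellposed}]
Let $v\in H^1_0(\Omega_0)$ have norm $1$ and put $s=\|\cL_jv\|_{H^{-1}(\Omega_0)}$. The number
\[
\langle\cL_jv,\bar v\rangle=-\int_{\Omega_0}|\nabla v|^2+\int_\Omega q^{(j)}|v|^2+i\int_{D_0}|v|^2
\]
has absolute value at most $s$. Its imaginary part gives $\|v\|_{L^2(D_0)}\le\sqrt s$. Its real part, together with Proposition \ref{uc} for $k=N$, gives
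\[
1\le s+(1+E_0)\|v\|^2_{L^2(\Omega_0)}\le s+(1+E_0)\,\omega(\sqrt s+s)^2 .
\]
Hence $s\ge1/M$ for a constant $M\ge1$. In particular $\cL_j$ is injective. It is a compact perturbation of the isomorphism $\Delta-1$, so it is invertible, and $\|G_j\|\le M$.
\end{proof}

\subsection{Stability at the interfaces}

\begin{proof}[Proof of Proposition \ref{interface}]
Put $\tau=\sigma(\cW_k,\cW_k)+\delta_k$, and choose coordinates in which $Z=Z_{k+1}$ is $Q_{r_0/3}$, with $Z^-\subset\cW_k$ and $Z^+\subset D_{k+1}$. Let $\ell$ be the affine function that equals $h$ on $D_{k+1}$. Since $|\ell|\le1$ on $Z^+$, we have $|\ell(x)|\le C(1+|x|)$ on $\R^n$.

\medskip
\noindent\emph{Step 1: an inequality for test functions.}
Let $p=2n/(n+2)$ and $p'=2n/(n-2)$. By Sobolev's inequality, $H^1_0(\Omega_0)\subset L^{p'}(\Omega_0)$ and $L^p(\Omega_0)\subset H^{-1}(\Omega_0)$, with constants depending only on $n$. Given $\phi\in C_c^\infty(Z)$, set
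\[
f_j=\chi_{Z^-}\cL_j\phi,\qquad w_j=G_j(\chi_{Z^+}\cL_j\phi),\qquad R=\|\phi\|_{L^p}+\|\Delta\phi\|_{L^p(Z^+)} .
\]
Then $f_j\in L^2(\cW_k)$, $\|f_j\|_{L^2}\le C\|\phi\|_{H^2}$ and $\|w_j\|_{H^1}\le CR$. As $G_jf_j=\phi-w_j$,
\[
\int_{Z^+}\ell\phi^2=S(f_1,f_2)-\int_{Z^-}h\phi^2+\int_{\Omega_0}h\,(\phi w_1+\phi w_2-w_1w_2).
\]
We have $|h|\le\delta_k$ on $Z^-$, $|h|\le1$ on $\Omega_0$, and $\int|\phi w_j|\le\|\phi\|_{L^p}\|w_j\|_{L^{p'}}\le CR^2$. Therefore
\begin{equation}\label{test}
\Big|\int_{Z^+}\ell\phi^2\Big|\le C\big(\tau\|\phi\|_{H^2}^2+R^2\big).
\end{equation}

\noindent\emph{Step 2: scaling.}
Fix a real function $\Phi\in C^\infty(\R^n)$, depending only on $n$, such that
\[
\Phi(x)=\frac{x_1x_2}{|x+e_n|^{n+2}}\qquad\text{for }|x+e_n|\ge\tfrac12 .
\]
There $\Phi$ is a multiple of $\partial_1\partial_2|x+e_n|^{2-n}$, so it is harmonic in $\{x_n>0\}$. Also $|\partial^\alpha\Phi(x)|\le C(1+|x|)^{-n-|\alpha|}$ for $|\alpha|\le2$. As $p>1$, it follows that $\Phi\in H^2\cap L^p$.

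Let $\rho=r_0/8$, and fix $\eta\in C_c^\infty(Q_{r_0/3})$ with $0\le\eta\le1$ and $\eta=1$ on $B_{2\rho}(0)$. For $z=(z',0)$ with $|z'|\le\rho$ and $0<t\le1$, put
\[
\Phi_t(x)=t^{-n/2}\,\Phi\Big(\frac{x-z}{t}\Big),\qquad \phi=\eta\,\Phi_t .
\]
By scaling, $\|\phi\|_{H^2}\le Ct^{-2}$ and $\|\phi\|_{L^p}\le Ct^{n/p-n/2}=Ct$. For $|x|\ge2\rho$ we have $|x-z|\ge|x|/2$, and hence
\begin{equation}\label{tail}
|\Phi_t(x)|+|\nabla\Phi_t(x)|\le Ct^{n/2}|x|^{-n}.
\end{equation}
On $Z^+$ this gives $|\Delta\phi|=|2\nabla\eta\cdot\nabla\Phi_t+\Phi_t\Delta\eta|\le Ct^{n/2}$. Thus $R\le Ct$.

Since $\Phi^2$ is even in $x'$ on $\{x_n>0\}$ and $\ell$ is affine,
\[
\int_{x_n>0}\ell\,\Phi_t^2=\int_{x_n>0}\ell(z+tx)\Phi(x)^2\,dx=a\,\ell(z',bt),
\]
where $a=\int_{x_n>0}\Phi^2$ and $b=a^{-1}\int_{x_n>0}x_n\Phi^2$ are finite, positive and depend only on $n$. By \eqref{tail}, this integral differs from $\int_{Z^+}\ell\phi^2$ by at most
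\[
Ct^n\int_{|x|\ge2\rho}(1+|x|)\,|x|^{-2n}\,dx\le Ct^n .
\]
So \eqref{test} becomes
\begin{equation}\label{pointwise}
|\ell(z',bt)|\le C(t^2+\tau t^{-4})\qquad\text{for }|z'|\le\rho,\ 0<t\le1 .
\end{equation}

\noindent\emph{Step 3: the coefficients of $\ell$.}
Apply \eqref{pointwise} at the $n+1$ points $\frac12bte_n$, $bte_n$ and $bte_n+\rho e_l$, $1\le l<n$. Taking differences, we find
\[
|\ell(0)|+|\nabla\ell|\le C(t+\tau t^{-5})\qquad\text{for }0<t\le1 .
\]
By Remark \ref{diameter}, $\|h\|_{L^\infty(D_{k+1})}$ obeys a bound of the same form. If $0<\tau\le1$, we conclude by choosing $t=\tau^{1/6}$. If $\tau=0$, we let $t\to0$. If $\tau>1$, the claim follows from $|h|\le1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} G. Alessandrini, Singular solutions of elliptic equations and the determination of conductivity by boundary measurements, \emph{J. Differential Equations} 84 (1990), 252--272.

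\bibitem{AdHGS} G. Alessandrini, M. V. de Hoop, R. Gaburro and E. Sincich, Lipschitz stability for a piecewise linear Schr\"odinger potential from local Cauchy data, \emph{Asymptot. Anal.} 108 (2018), 115--149; arXiv:1702.04222.

\bibitem{ARRV} G. Alessandrini, L. Rondi, E. Rosset and S. Vessella, The stability for the Cauchy problem for elliptic equations, \emph{Inverse Problems} 25 (2009), 123004.

\bibitem{AV} G. Alessandrini and S. Vessella, Lipschitz stability for the inverse conductivity problem, \emph{Adv. in Appl. Math.} 35 (2005), 207--241.

\bibitem{BH} A. Bamberger and T. Ha Duong, Diffraction d'une onde acoustique par une paroi absorbante: nouvelles \'equations int\'egrales, \emph{Math. Methods Appl. Sci.} 9 (1987), 431--454.

\bibitem{BdHQ} E. Beretta, M. V. de Hoop and L. Qiu, Lipschitz stability of an inverse boundary value problem for a Schr\"odinger-type equation, \emph{SIAM J. Math. Anal.} 45 (2013), 679--699.

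\bibitem{Bo} L. Bourgeois, A remark on Lipschitz stability for inverse problems, \emph{C. R. Math. Acad. Sci. Paris} 351 (2013), 187--190.

\bibitem{Br} R. M. Brown, Recovering the conductivity at the boundary from the Dirichlet to Neumann map: a pointwise result, \emph{J. Inverse Ill-Posed Probl.} 9 (2001), 567--574.

\bibitem{Ca} C. I. C\^arstea, H\"older stability from exact uniqueness for finite-dimensional analytic inverse problems, arXiv:2605.06354.

\bibitem{CFKU} C. I. C\^arstea, A. Feizmohammadi, K. Krupchyk and G. Uhlmann, The anisotropic Calder\'on problem and its linearizations from local boundary measurements, arXiv:2612.32591.

\bibitem{Ch} D. Chenais, On the existence of a solution in a domain identification problem, \emph{J. Math. Anal. Appl.} 52 (1975), 189--219.

\bibitem{FK} A. Feizmohammadi and K. Krupchyk, Complex geometric optics and the local Calder\'on problem, arXiv:2612.48908.

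\bibitem{Ha} B. Harrach, Uniqueness and Lipschitz stability in electrical impedance tomography with finitely many electrodes, \emph{Inverse Problems} 35 (2019), 024005.

\bibitem{HPS} B. Harrach, V. Pohjola and M. Salo, Monotonicity and local uniqueness for the Helmholtz equation, \emph{Anal. PDE} 12 (2019), 1741--1771.

\bibitem{Ho} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators III}, Springer, Berlin, 1985.

\bibitem{KV} R. Kohn and M. Vogelius, Determining conductivity by boundary measurements, \emph{Comm. Pure Appl. Math.} 37 (1984), 289--298.

\bibitem{Ma} N. Mandache, Exponential instability in an inverse problem for the Schr\"odinger equation, \emph{Inverse Problems} 17 (2001), 1435--1444.

\bibitem{RS} A. R\"uland and E. Sincich, On Runge approximation and Lipschitz stability for a finite-dimensional Schr\"odinger inverse problem, \emph{Appl. Anal.} 101 (2022); arXiv:2002.09319.

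\end{thebibliography}

\end{document}
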